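\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\hb}{\hat\beta}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Proximal Estimation under Arbitrary Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit theorem of Quaini and Trojani for proximal estimators requires the tuning parameter to be at most of the order of the sampling noise. We remove this restriction. For a penalty that is definable in an o-minimal structure and is not minimized at the true parameter, and for every metric outside a lower-dimensional set, their formula holds after recentering for all vanishing tuning sequences. It becomes linear as soon as the penalty dominates the noise. For a semialgebraic penalty and any metric, we classify the limit laws through finitely many critical tuning rates. For a general convex penalty a limit need not exist. Nevertheless, for almost every metric and tuning exponent the estimator is asymptotically linear outside a thin set of sample sizes, and we give an exact test for how thin that set is. We also show that the epigraph condition behind the original theorem is, suitably normalized, necessary.
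\end{abstract}

\noindent\textbf{Keywords:} proximal operator; convex penalization; tuning parameter; asymptotic normality; o-minimality; quantitative differentiation.

\noindent\textbf{JEL classification:} C13, C18, C52.

\section{Introduction}

The distribution of a penalized estimator reflects the balance between sampling noise and the pull of the penalty. The fixed-dimension theory that goes back to Knight and Fu (2000) treats penalties that are no stronger than the noise. Consistent model selection with a fixed penalty such as the Lasso requires the opposite ordering (Bach, 2009). This paper supplies the distribution theory for that case.

We work with the \emph{proximal estimators} of Quaini and Trojani (2022), henceforth QT:
\begin{equation}\label{eq:def}
\hb_n=\prox^{W_n}_{\lambda_nf_n}(\hb_n^s):=\argmin_{\beta\in\R^p}\Big\{\tfrac12\|\beta-\hb_n^s\|_{W_n}^2+\lambda_nf_n(\beta)\Big\}.
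\end{equation}
Here $\hb_n^s$ is a benchmark estimator, $W_n\succ0$ is a metric, $f_n$ is a convex penalty and $\lambda_n>0$. The class contains convex penalized least squares under a regular design. Suppose that $\xi_n:=r_n(\hb_n^s-\beta_0)\to_d\eta$ and $W_n\to_{\Pr}W_0\succ0$. For a fixed penalty $f$ with nonempty subdifferential $B$ at $\beta_0$, the main limit theorem of QT (their Section 3.2) reads
\begin{equation}\label{eq:QT}
r_n(\hb_n-\beta_0)\to_d\eta-P_{aB}(\eta)\qquad\text{if }\lambda_nr_n\to a\in(0,\infty),
\end{equation}
where $B$ and the projection $P$ refer to the $W_0$-inner product. A companion formula covers $\lambda_nr_n\to0$. The theorem allows random penalties, under a sufficient epigraph condition. It says nothing about $\lambda_nr_n\to\infty$, that is, about $\lambda_n=n^{-\gamma}$ with $\gamma<1/2$ in a $\sqrt n$-regular model.

Our first contribution extends \eqref{eq:QT} to the whole range. When $\lambda_nr_n\to\infty$ the bias dominates, and we center at the pseudo-true value $c_n:=\prox^{W_0}_{\lambda_nf}(\beta_0)$. Let $f$ be definable in an o-minimal structure, as the usual penalties are, let $0\notin B$, and let $W_n$ be $r_n$-consistent. For all $W_0$ outside a lower-dimensional set and \emph{every} sequence $\lambda_n\to0$,
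\begin{equation}\label{eq:whole}
r_n(\hb_n-c_n)=\xi_n-P_{\lambda_nr_nB}(\xi_n)+P_{\lambda_nr_nB}(0)+o_{\Pr}(1).
\end{equation}
If $\lambda_nr_n\to\infty$, the limit is $(I-DP_B(0))\eta$, where $DP_B$ is the Jacobian. It is Gaussian when $\eta$ is, and it does not depend on the tuning sequence. A linear limit also holds for nonvanishing and diverging tuning (Theorem~\ref{thm:generic}). The true parameter is fixed throughout and may be sparse. Only the metric is generic.

Our second contribution treats the remaining metrics, at which \eqref{eq:whole} can fail even for the Elastic Net. For a semialgebraic penalty we show that the limit law can change at only finitely many tuning rates, and we describe it at and between them (Theorem~\ref{thm:phase}).

Our third contribution concerns convex penalties with no further structure. One might hope that a limit always exists, at least for almost every metric. This is false (Example~\ref{ex:kinks}). What remains true for every convex penalty not minimized at $\beta_0$ is that, for almost every $(W_0,\gamma)$, the estimator is asymptotically linear outside an exceptional set of sample sizes. The reciprocals of the exceptional sizes up to $M$ sum to $O((\log\log M)^{1+\epsilon})$, against $\log M$ for all sizes. Theorem~\ref{thm:convex} gives the exact series test. Our negative results rely on a converse to the theorem of QT, valid for any law of $\eta$ (Theorem~\ref{thm:iff}).

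For $\lambda_nr_n$ bounded, limits of the form \eqref{eq:QT} for least squares with a general finite convex penalty also appear in Hejn\'y, Wallin, Bogdan and Kos (2024). For $\lambda_nr_n\to\infty$, P\"otscher and Leeb (2009) give the distribution of the Lasso under an orthogonal design. Bach (2009) obtains the leading bias of the Lasso and its sign pattern away from hinge points of the path. Vaiter, Peyr\'e and Fadili (2018) and Fadili, Malick and Peyr\'e (2018) identify the selected model for broad classes of penalties, but not the law of the fluctuations. For a penalty or constraint that does not vary with $n$, limit laws follow from differentiability of the solution map (King and Rockafellar, 1993; Davis, Drusvyatskiy and Jiang, 2024; Brunel, 2025). For semialgebraic problems this differentiability holds under generic linear perturbations (Drusvyatskiy, Ioffe and Lewis, 2016). Those results do not apply here: a linear perturbation moves $\beta_0$ off the singularities of the penalty, and we need uniformity as $\lambda_n\to0$. Our way around both obstacles is an exact identity that turns a shift of the benchmark into a change of the metric.

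Section~\ref{sec:frame} sets out that identity and Section~\ref{sec:asy} states the limit theorems. Background results and all proofs are in the Supplementary Material (SM).

\section{Proximal estimation framework}\label{sec:frame}

The dimension $p$ is fixed. We write $\Gamma$ for the proper, lower semicontinuous, convex functions on $\R^p$ and $\iota_C$ for the convex indicator of a set $C$. The symmetric $p\times p$ matrices form a space $\Sy$ of dimension $m=p(p+1)/2$, and $\Sy_{++}$ is the positive definite cone. Unmarked norms are Euclidean or Frobenius, and $\|v\|_W^2=v'Wv$. With $\partial^e$ the Euclidean subdifferential,
\begin{equation}\label{eq:foc}
b=\prox_g^W(\theta)\iff W(\theta-b)\in\partial^eg(b),
\end{equation}
and $\prox_g^W$ is nonexpansive for $\|\cdot\|_W$. Proximal maps, projections, support functions $\sigma_B$ and subdifferentials $\partial$ without a superscript refer to the $W_0$-inner product.

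\subsection{Local proximal maps}

For $g\in\Gamma$, $W\in\Sy_{++}$ and a noise level $\tau>0$, put
\[
T_{g,W,\tau}(x):=\tau^{-1}\big[\prox_g^W(\beta_0+\tau x)-\prox_g^W(\beta_0)\big].
\]
This map is nonexpansive for $\|\cdot\|_W$, vanishes at the origin, and satisfies
\begin{equation}\label{eq:scale}
T_{g,W,s\tau}(x)=s^{-1}T_{g,W,\tau}(sx),\qquad s>0.
\end{equation}
The bias is $d_g(W):=\beta_0-\prox_g^W(\beta_0)$. It vanishes exactly when $\beta_0$ minimizes $g$. Otherwise we set
\[
\delta_g:=\|d_g(I)\|>0,\qquad u_g(W):=d_g(W)/\delta_g.
\]

\subsection{Finite-sample properties}

For $e\ne0$ and $z$ in $\R^p$, let
\[
S(e,z):=\frac{ze'+ez'}{\|e\|^2}-\frac{(z'e)\,ee'}{\|e\|^4}\in\Sy .
\]
This matrix is linear in $z$, smooth in $e$, and satisfies $S(e,z)e=z$.

\begin{proposition}[Benchmark shifts as changes of metric]\label{prop:transfer}
Let $K\subset\Sy_{++}$ be compact. There is a constant $C$, depending only on $K$, such that the following hold for all $\beta_0$ and all $g\in\Gamma$ not minimized at $\beta_0$.
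\begin{enumerate}
\item $C^{-1}\le\|u_g(W)\|\le C$ and $\|u_g(W)-u_g(\tilde W)\|\le C\|W-\tilde W\|$ for $W,\tilde W\in K$.
\item Let $W\in K$, $\varepsilon:=\tau/\delta_g$ and $H_x:=S(u_g(W),Wx)$. If $\varepsilon\|x\|\le C^{-1}$, then
\[
\Big\|T_{g,W,\tau}(x)+\frac{u_g(W+\varepsilon H_x)-u_g(W)}{\varepsilon}\Big\|\le C\varepsilon\|x\|^2 .
\]
\item $\delta_{\lambda g}\ge\min(\lambda,1)\,\delta_g$ for all $\lambda>0$.
\end{enumerate}
\end{proposition}

When the noise is small relative to the bias, the local proximal map is therefore a difference quotient of $u_g$ in the metric. The Lipschitz constant of $u_g$ depends neither on the penalty nor on its weight.

\section{Asymptotic properties of proximal estimators}\label{sec:asy}

\subsection{A first-order representation}

\begin{assumption}\label{a1}
$\xi_n=r_n(\hb_n^s-\beta_0)\to_d\eta$ for some $r_n\to\infty$, and $W_n\to_{\Pr}W_0\succ0$.
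\end{assumption}

\begin{assumption}\label{a2}
There are deterministic $g_n\in\Gamma$ such that, for each $x\in\R^p$,
\[
r_n\big[\prox_{\lambda_nf_n}(\beta_0+x/r_n)-\prox_{g_n}(\beta_0+x/r_n)\big]\to_{\Pr}0 .
\]
\end{assumption}

Assumption~\ref{a1} is that of QT. Assumption~\ref{a2} is void for deterministic penalties, for which we take $g_n=\lambda_nf_n$. A converse theorem needs some such condition, since every estimator is the proximal estimator for the indicator of its own value.

Put $c_n:=\prox_{g_n}(\beta_0)$, $d_n:=\beta_0-c_n$ and $T_n:=T_{g_n,W_0,1/r_n}$. Completing the square shows that $T_n=\prox_{h_n}$, where
\[
h_n(b):=r_n^2\big[g_n(c_n+b/r_n)-g_n(c_n)\big]-r_n\,d_n'W_0b .
\]
By \eqref{eq:foc}, $h_n$ belongs to $\Gamma_0:=\{h\in\Gamma:h\ge h(0)=0\}$.

\begin{assumption}\label{a3}
$\zeta_n:=\xi_n+r_nW_0^{-1}(W_n-W_0)d_n\to_d\zeta$.
\end{assumption}

The second term is the effect of estimating the metric. It is negligible, so that $\zeta=\eta$, if $r_nd_n$ is bounded. It is also negligible if $d_n\to0$ and $r_n(W_n-W_0)=O_{\Pr}(1)$. If $d_n$ has a nonzero limit, joint weak convergence of $\xi_n$ and $r_n(W_n-W_0)$ suffices.

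\begin{proposition}\label{prop:rep}
Under Assumptions~\ref{a1}--\ref{a3}, $r_n(\hb_n-c_n)=T_n(\zeta_n)+o_{\Pr}(1)$.
\end{proposition}

\begin{theorem}[Necessary and sufficient condition for a weak limit]\label{thm:iff}
Let Assumptions~\ref{a1} and~\ref{a2} hold, let $\mu_n\in\R^p$ be deterministic, and put $e_n:=r_n(c_n-\mu_n)$. Suppose either that Assumption~\ref{a3} holds, or that $\mu_n=\beta_0$, in which case set $\zeta:=\eta$.
\begin{enumerate}
\item $r_n(\hb_n-\mu_n)$ converges in distribution if and only if $e_n+T_n(x)$ converges for every $x$ in the support of $\zeta$. The limit is then the pointwise limit of these maps evaluated at $\zeta$.
\item If $\zeta$ has full support, this happens if and only if $e_n\to e$ and $h_n\to h$ in epigraph for some $e\in\R^p$ and $h\in\Gamma_0$. The limit is $e+\prox_h(\zeta)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to QT]
In both regimes, and in their remark on general weak limits, QT assume that $\lambda_nr_n^2[f_n(\beta_0+\cdot/r_n)-f_n(\beta_0)]$ converges in epigraph, in probability, to a deterministic $h_0\in\Gamma$. Then Assumption~\ref{a2} holds with $g_n(\beta)=r_n^{-2}h_0(r_n(\beta-\beta_0))$, and $e_n+T_n=\prox_{h_0}$ for $\mu_n=\beta_0$. Their weak limits thus follow from the sufficiency half of Theorem~\ref{thm:iff}. The necessity half rests on a variant of McCann's (1995) uniqueness theorem that needs no density (Lemma~\ref{lem:unique}).
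\end{remark}

\subsection{Asymptotic distribution under strong penalization}

From now on $g_n=\lambda_nf$ for a fixed $f\in\Gamma$. We call $f$ \emph{definable} if its epigraph belongs to an o-minimal structure on the real field. Semialgebraic functions are definable, among them Ridge, Lasso, Group Lasso, Elastic Net, SLOPE and the nuclear norm. So are Bridge, entropy and log-determinant penalties.

\begin{theorem}[Generic asymptotic linearity]\label{thm:generic}
Let $f$ be definable and not minimized at $\beta_0$, and let $\lambda_*\in[0,\infty]$. There is a relatively closed definable set $\E\subset\Sy_{++}$ of dimension less than $m$, hence Lebesgue null and nowhere dense, such that each $W_0\notin\E$ admits a matrix $L$ with the following properties. Let $\lambda_n\to\lambda_*$ and $\lambda_nr_n\to\infty$.
\begin{enumerate}
\item If $f_n=f$ and Assumption~\ref{a1} holds, then
\[
r_n\big(\hb_n-\prox^{W_n}_{\lambda_nf}(\beta_0)\big)=L\xi_n+o_{\Pr}(1).
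\]
\item Under Assumptions~\ref{a1}--\ref{a3}, $r_n(\hb_n-c_n)=L\zeta_n+o_{\Pr}(1)\to_dL\zeta$.
\item If $\lambda_*=0$ and $B:=\partial f(\beta_0)\neq\emptyset$, then $P_B$ is differentiable at $0$ and $L=I-DP_B(0)$. If $0<\lambda_*<\infty$, then $L=D\prox_{\lambda_*f}(\beta_0)$.
\end{enumerate}
\end{theorem}

Neither $\E$ nor $L$ depends on the benchmark or on the sequences $\lambda_n$ and $r_n$. Part (i) needs no rate for $W_n$.

\begin{corollary}[One formula for all vanishing tuning sequences]\label{cor:whole}
Let $f_n=f$ be definable with $B\ne\emptyset$ and $0\notin B$, and let $W_0$ lie outside the set $\E$ for $\lambda_*=0$. If Assumption~\ref{a1} holds and $r_n(W_n-W_0)=O_{\Pr}(1)$, then \eqref{eq:whole} holds for every sequence $\lambda_n\to0$.
\end{corollary}

\begin{example}[Group Lasso]
Let $f(\beta)=\sum_k\|\beta_k\|$, $\lambda_n\to0$ and $\lambda_nr_n\to\infty$. By \eqref{eq:first} below, $(c_n-\beta_0)/\lambda_n\to v:=-P_B(0)$. Let $J$ collect the groups with $\beta_{0k}\ne0$ or $v_k\ne0$, and suppose that $\|(W_0v)_k\|<1$ for $k\notin J$. Then $c_n$ eventually vanishes outside $J$. Taylor expansion gives $h_n(b)\to\frac12b_J'Gb_J+\iota_{\{0\}}(b_{J^c})$ in epigraph. Here $G$ is block diagonal, with block $0$ if $\beta_{0k}\ne0$ and block $\|v_k\|^{-1}(I-v_kv_k'/\|v_k\|^2)$ otherwise. Hence
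\[
(Lx)_J=\big((W_0)_{JJ}+G\big)^{-1}(W_0x)_J,\qquad (Lx)_{J^c}=0 .
\]
Falsely selected groups of size at least two keep a ridge-type shrinkage in the limit, although $\lambda_n\to0$.
\end{example}

\subsection{Exceptional metrics and critical tuning rates}

The set $\E$ cannot be removed, and on it the limit is not determined by $B$.

\begin{example}[A second transition for the Elastic Net]\label{ex:en}
Let $p=2$, $f(\beta)=\|\beta\|_1+\frac12\|\beta\|^2$ and $\beta_0=(1,0)'$. Let $W_n=W_0$ have unit diagonal and off-diagonal entry $1/2$. For $\lambda_n<1$, \eqref{eq:foc} gives $c_n=\big(\frac{1-\lambda_n}{1+\lambda_n},0\big)'$. Suppose $\lambda_n\to0$ and $\lambda_nr_n\to\infty$. On bounded sets, for large $n$,
\[
h_n(b)=\lambda_nr_n\Big(|b_2|-\frac{b_2}{1+\lambda_n}\Big)+\frac{\lambda_n}{2}\|b\|^2 .
\]
If $\lambda_n^2r_n\to a\in[0,\infty)$, the epigraph limit is $ab_2+\iota_{[0,\infty)}(b_2)$, and
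\[
r_n\hb_{n2}\to_d\max(\eta_2-4a/3,\,0).
\]
If $\lambda_n^2r_n\to\infty$, the limit is $0$. With $r_n=\sqrt n$, the law changes at $\lambda_n\asymp n^{-1/4}$.
\end{example}

To describe all such transitions, call $\ell$ a \emph{tuning path} if $\ell(t)$ is one of $t$, $1/t$, $\lambda_*+t$, $\lambda_*-t$ or $\lambda_*$, where $0<\lambda_*<\infty$ and $t>0$ is small.

\begin{theorem}[Finitely many regimes]\label{thm:phase}
Let $f$ be semialgebraic and $\ell$ a tuning path. There are rationals $0=\alpha_0<\alpha_1<\dots<\alpha_k$, depending only on $(f,\ell)$, with the following property. For every $\beta_0$ and every $W_0\succ0$ there are $h^{(0)},\dots,h^{(k)}$ and $\bar h^{(1)},\dots,\bar h^{(k)}$ in $\Gamma_0$ such that, under Assumptions~\ref{a1}--\ref{a3} with $\lambda_n=\ell(t_n)$ and $t_n\to0$:
\begin{enumerate}
\item If $r_nt_n^{\alpha_j}\to\infty$ and $r_nt_n^{\alpha_{j+1}}\to0$, the second condition being omitted for $j=k$, then
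\[
r_n(\hb_n-c_n)\to_d\prox_{h^{(j)}}(\zeta).
\]
The map $\prox_{h^{(j)}}$ is positively homogeneous.
\item If $r_nt_n^{\alpha_j}\to a\in(0,\infty)$ for some $j\ge1$, then
\[
r_n(\hb_n-c_n)\to_d a\,\prox_{\bar h^{(j)}}(\zeta/a).
\]
\end{enumerate}
\end{theorem}

Every tuning sequence has a subsequence of one of these types, so the theorem lists all possible limits of $r_n(\hb_n-c_n)$. It covers the case where $\beta_0$ minimizes $f$. Some of the $\alpha_j$ may be redundant for a given $(\beta_0,W_0)$. In the terms of this theorem, QT treat $\ell(t)=t$ up to the exponent $\alpha=1$, and Example~\ref{ex:en} exhibits $\alpha=2$.

\begin{remark}[Irregular designs]
For the singular designs in Section 4 of QT, the benchmark limit is degenerate and the limit metric always has the eigenvalue one. Neither a density for $\eta$ nor a generic metric can then be presumed. Theorems~\ref{thm:iff} and~\ref{thm:phase} require neither.
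\end{remark}

\subsection{Arbitrary convex penalties}

Without definability there may be no limit for any metric. The next example is in the spirit of Shapiro's (1994) nondifferentiable projection.

\begin{example}[No limit law]\label{ex:kinks}
Let $p=1$, $\beta_0=0$, $b_k=e^{-k^2}$ and
\[
f(\beta)=-\beta+\sum_{k\ge1}2^{-k-1}\max(\beta-b_k,0).
\]
Take any $W_n=W_0>0$ and any $\gamma\in(0,1/2)$, with $\lambda_n=n^{-\gamma}$, $r_n=\sqrt n$ and $\eta\sim N(0,1)$. Put $\omega_n=\lambda_n/W_0$ and $y=\theta+(1-2^{-k})\omega_n$. By \eqref{eq:foc},
\[
\prox_{\lambda_nf}(\theta)=\max(y,b_k)\qquad\text{when }b_k-2^{-k-1}\omega_n\le y\le b_{k-1}.
\]
Choose $n=n_k$ with $(1-2^{-k})\omega_n=b_k+O(\omega_n/n)$. Then $2^{-k}\omega_n\sqrt n\to\infty$, so $T_{n_k}(x)\to\max(x,0)$. The same choice with $2b_k$ in place of $b_k$ gives $T_{n_k}(x)\to x$. By Theorem~\ref{thm:iff}, $\sqrt n(\hb_n-\mu_n)$ has no weak limit for any deterministic centering $\mu_n$.
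\end{example}

The nonlinear behavior in this example occurs at rare sample sizes. The next theorem shows that this is typical and measures how rare they are. For nondecreasing $\varphi:[0,\infty)\to(0,\infty)$, call a set $\N$ of integers $n\ge3$ \emph{$\varphi$-thin} if
\[
\sum_{n\in\N}\frac1{n\,\varphi(\log\log n)}<\infty .
\]

\begin{theorem}[All convex penalties]\label{thm:convex}
Let $r_n=\sqrt n$ and $\lambda_n=n^{-\gamma}$.
\begin{enumerate}
\item Suppose $\sum_j1/\varphi(j)<\infty$. Let $f\in\Gamma$ be any penalty not minimized at $\beta_0$. For Lebesgue-almost every $(W_0,\gamma)\in\Sy_{++}\times(0,1/2)$ there are a $\varphi$-thin set $\N$ and a bounded sequence of matrices $L_n$ such that, under Assumptions~\ref{a1}--\ref{a3},
\[
r_n(\hb_n-c_n)=L_n\zeta_n+o_{\Pr}(1)\qquad\text{as }n\to\infty,\ n\notin\N .
\]
\item For $p=2$ there are a penalty $f\in\Gamma$, not minimized at $\beta_0=0$, and a nonempty open set of pairs $(W_0,\gamma)$, each admitting a set $\N_0$ with two properties. First, $\N_0$ is not $\varphi$-thin for any $\varphi$ with $\sum_j1/\varphi(j)=\infty$. Second, under Assumptions~\ref{a1}--\ref{a3} with $\zeta$ nondegenerate Gaussian, $r_n(\hb_n-\mu_n)$ has no Gaussian limit along any subsequence of $\N_0$, whatever the deterministic centering $\mu_n$.
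\end{enumerate}
Hence the conclusion of (i) holds in all dimensions if and only if $\sum_j1/\varphi(j)<\infty$.
\end{theorem}

The choice $\varphi(s)=(1+s)^{1+\epsilon}$ gives
\[
\sum_{n\in\N,\ n\le M}\frac1n=O\big((\log\log M)^{1+\epsilon}\big),
\]
so $\N$ has logarithmic density zero. Part (i) adapts the quantitative differentiation estimate of Dorronsoro (1985), applied to $u_g$ as a function of the metric.

\clearpage
\section*{Supplementary Material}
\appendix

\section{Notation and background}

We use the following standard results.

\paragraph{Epigraph convergence.}
If $g_n\to g$ in epigraph in $\Gamma$, then $\prox_{g_n}\to\prox_g$ locally uniformly. The class $\Gamma_0$ is sequentially compact for epigraph convergence, and $h\in\Gamma_0$ is determined by $\prox_h$. So, within $\Gamma_0$, pointwise convergence of proximal maps is equivalent to epigraph convergence. See Attouch (1984) and Rockafellar and Wets (2009, Theorems 7.6, 12.32 and 12.35).

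\paragraph{Difference quotients.}
Let $B=\partial f(\beta_0)\ne\emptyset$ and $q_s(b):=[f(\beta_0+sb)-f(\beta_0)]/s$. As $s\downarrow0$, $q_s$ decreases to the directional derivative $\rho$, whose closure is $\sigma_B$ (Rockafellar, 1970, Theorems 23.1 and 23.2). By monotonicity, $q_s\to\sigma_B$ in epigraph. Moreau's decomposition gives $\prox_{a\sigma_B}=\Id-P_{aB}$ for $a>0$. Hence
\begin{equation}\label{eq:first}
\lambda^{-1}\big[\prox_{\lambda f}(\beta_0+\lambda x)-\beta_0\big]=\prox_{q_\lambda}(x)\to x-P_B(x)\qquad(\lambda\downarrow0).
\end{equation}

\paragraph{Definable sets.}
Definability is preserved by Boolean operations and projections. In particular, $\prox^W_{\lambda f}(\theta)$ is a definable function of $(\lambda,W,\theta)$ when $f$ is definable, and a semialgebraic one when $f$ is semialgebraic. We use four facts from van den Dries (1998, Chapters 3, 4 and 7).
\begin{enumerate}[label=(D\arabic*)]
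\item A bounded definable function on $(0,t_0)$ has a limit at $0$.
\item A definable map on an open set is $C^1$ outside a relatively closed definable set of smaller dimension.
\item If $Z\ne\emptyset$ is definable, then $\dim(\overline Z\setminus Z)<\dim Z$.
\item If $Z\subset\R^m\times\R^N$ is definable, the points of $\R^m$ over which $Z$ has an infinite fiber form a definable set of dimension less than $\dim Z$.
\end{enumerate}

We also use that a decreasing intersection of nonempty compact connected sets is nonempty and connected. Below, $C$ denotes a constant that may change from line to line.

\section{Proofs}

\subsection{Proofs of the results in Section~\ref{sec:frame}}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We may assume $I\in K$.

(i) Let $d=d_g(W)$ and $\tilde d=d_g(\tilde W)$. By \eqref{eq:foc} and the monotonicity of $\partial^eg$, we have $(Wd-\tilde W\tilde d)'(d-\tilde d)\le0$. Thus
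\[
\|d-\tilde d\|_{\tilde W}^2\le\big((\tilde W-W)d\big)'(d-\tilde d),
\]
which gives
\begin{equation}\label{eq:lip}
\|d-\tilde d\|\le C\|W-\tilde W\|\,\|d\|.
\end{equation}
Taking $W=I$ and then $\tilde W=I$ shows that $\|d_g(W)\|$ is comparable to $\delta_g$ on $K$. Both claims follow.

Inequality \eqref{eq:lip} holds for every $\beta_0$. With nonexpansiveness, it shows that $\prox^W_{\lambda g}(\theta)=\prox_g^{W/\lambda}(\theta)$ is jointly continuous in $(\lambda,W,\theta)$.

(ii) Let $b=\prox_g^W(\beta_0+\tau x)$ and $e=(\beta_0-b)/\delta_g$. Then
\[
T_{g,W,\tau}(x)=\frac{u_g(W)-e}{\varepsilon},\qquad\|e-u_g(W)\|\le C\varepsilon\|x\|.
\]
If $\varepsilon\|x\|$ is small enough, $\|e\|$ is bounded away from zero. Also $\tilde W:=W+\varepsilon S(e,Wx)$ and $W+\varepsilon H_x$ lie in a fixed compact neighborhood of $K$ in $\Sy_{++}$. Since $S(e,Wx)e=Wx$,
\[
\tilde W(\beta_0-b)=W(\beta_0+\tau x-b)\in\partial^eg(b).
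\]
By \eqref{eq:foc}, $b=\prox_g^{\tilde W}(\beta_0)$, that is, $e=u_g(\tilde W)$. Finally, $\|S(e,Wx)-H_x\|\le C\varepsilon\|x\|^2$. Part (i) on the larger compact set gives $\|e-u_g(W+\varepsilon H_x)\|\le C\varepsilon^2\|x\|^2$. Divide by $\varepsilon$.

(iii) For $d=d_{\lambda g}(I)$ and $\tilde d=d_g(I)$, monotonicity gives $(d/\lambda-\tilde d)'(d-\tilde d)\le0$. By Cauchy--Schwarz, $(\delta_{\lambda g}/\lambda-\delta_g)(\delta_{\lambda g}-\delta_g)\le0$. So $\delta_{\lambda g}$ lies between $\lambda\delta_g$ and $\delta_g$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:rep} and Theorem~\ref{thm:iff}}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $\tilde T_n(x):=r_n[\prox_{\lambda_nf_n}(\beta_0+x/r_n)-c_n]$. By Assumption~\ref{a2} and nonexpansiveness, $\tilde T_n-T_n\to_{\Pr}0$ uniformly on bounded sets. Put $E_n:=W_0^{-1}(W_n-W_0)=o_{\Pr}(1)$ and $b_n:=r_n(\hb_n-c_n)$. By \eqref{eq:foc},
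\[
\hb_n=\prox_{\lambda_nf_n}\big(\hb_n^s+E_n(\hb_n^s-\hb_n)\big).
\]
Since $r_n(\hb_n^s-\hb_n)=\xi_n+r_nd_n-b_n$, this reads
\begin{equation}\label{eq:fixed}
b_n=\tilde T_n\big(\xi_n+r_nE_n(\hb_n^s-\hb_n)\big)=\tilde T_n\big(\zeta_n+E_n(\xi_n-b_n)\big).
\end{equation}
Hence $\|b_n\|\le O_{\Pr}(1)+o_{\Pr}(1)\|b_n\|$, so $b_n$ is tight. The last argument in \eqref{eq:fixed} is therefore $\zeta_n+o_{\Pr}(1)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\Phi_1,\Phi_2$ be convex $C^1$ functions on $\R^p$ and let $\zeta$ be any random vector. If $\nabla\Phi_1(\zeta)$ and $\nabla\Phi_2(\zeta)$ have the same law, then $\nabla\Phi_1=\nabla\Phi_2$ on the support of $\zeta$.
\end{lemma}

\begin{proof}
Let $Y_i=\nabla\Phi_i(\zeta)$ and let $\Phi_i^*$ be the Euclidean conjugate. We have $\Phi_i^*(Y_i)=\zeta'Y_i-\Phi_i(\zeta)<\infty$. By equality in law, every $\Phi_i^*(Y_j)$ is almost surely finite. With $\psi=\Phi_1^*-\Phi_2^*$,
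\[
\psi(Y_2)-\psi(Y_1)=\big[\Phi_1(\zeta)+\Phi_1^*(Y_2)-\zeta'Y_2\big]+\big[\Phi_2(\zeta)+\Phi_2^*(Y_1)-\zeta'Y_1\big].
\]
Both brackets are nonnegative by Fenchel's inequality. Thus $\arctan\psi(Y_2)-\arctan\psi(Y_1)$ is nonnegative with mean zero, and both brackets vanish almost surely. The first then gives $Y_2\in\partial^e\Phi_1(\zeta)=\{Y_1\}$. Continuity of the gradients completes the proof.
\end{proof}

The lemma applies to the maps $W_0(e+\prox_h)$. Such a map is the gradient of the convex $C^1$ function $x\mapsto e'W_0x+(h+\frac12\|\cdot\|_{W_0}^2)^*(W_0x)$, with the conjugate taken in the Euclidean sense.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
First let Assumption~\ref{a3} hold. By Proposition~\ref{prop:rep},
\[
r_n(\hb_n-\mu_n)=e_n+T_n(\zeta_n)+o_{\Pr}(1),
\]
and $T_n(\zeta_n)$ is tight. Either side of the equivalence in (i) therefore implies that $e_n$ is bounded. Every subsequence then has a further subsequence along which $e_n\to e$ and $h_n\to h\in\Gamma_0$. Along it, $e_n+T_n\to F:=e+\prox_h$ locally uniformly and $r_n(\hb_n-\mu_n)\to_dF(\zeta)$.

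The whole sequence converges in law exactly when all such maps $F$ give $F(\zeta)$ the same law. By Lemma~\ref{lem:unique}, this means that they all agree on the support of $\zeta$, which proves (i). Part (ii) follows from $T_n(0)=0$ and the equivalence between convergence of $T_n$ and of $h_n$.

Now let $\mu_n=\beta_0$, so that $e_n=-r_nd_n$. It suffices to show that either side of the equivalence makes $e_n$ bounded, for then Assumption~\ref{a3} holds with $\zeta=\eta$. This is clear if $e_n+T_n(x)$ converges at some $x$. If $r_n(\hb_n-\beta_0)$ is tight, then $r_nE_n(\hb_n^s-\hb_n)=o_{\Pr}(1)$. The first equality in \eqref{eq:fixed} does not use Assumption~\ref{a3}, and it shows that $b_n$ is tight. Hence $e_n=r_n(\hb_n-\beta_0)-b_n$ is bounded.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:generic} and Corollary~\ref{cor:whole}}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
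Fix a nonconstant tuning path $\ell$ with $\ell(t)\to\lambda_*$ as $t\downarrow0$. Put $u(t,W):=u_{\ell(t)f}(W)$, a definable map on $(0,t_0)\times\Sy_{++}$.

\emph{Step 1: generic convergence of the derivative.} This is the usual dimension count behind Whitney stratifications. By (D2), $u$ is $C^1$ off a relatively closed definable set $Z$ with $\dim Z\le m$. By (D3), the set $\E_1:=\{W\in\Sy_{++}:(0,W)\in\overline Z\}$ has dimension less than $m$.

The graph $\mathcal G$ of $D_Wu$ over the complement of $Z$ has dimension $m+1$. By (D3), $\mathcal G_0:=\{(W,A):(0,W,A)\in\overline{\mathcal G}\}$ has dimension at most $m$. By (D4), the set $\E_2$ of metrics over which $\mathcal G_0$ has an infinite fiber has dimension less than $m$. Let $\E$ be the closure in $\Sy_{++}$ of $\E_1\cup\E_2$. It has dimension less than $m$ by (D3).

Let $W_0\notin\E$. For small $\epsilon$, the map $D_Wu$ is continuous on the connected set $(0,\epsilon)\times\{\|W-W_0\|<\epsilon\}$. It is bounded there by Proposition~\ref{prop:transfer}(i). Its set of cluster values at $(0,W_0)$ is therefore nonempty and connected. That set is also the fiber of $\mathcal G_0$ over $W_0$, which is finite. Hence $D_Wu(t,W)$ tends to a single linear map $A$ as $(t,W)\to(0,W_0)$. By (D1) and Proposition~\ref{prop:transfer}(i), $u(t,W)$ tends to some $u_*\ne0$.

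\emph{Step 2: linearity.} Define the linear map $Lx:=-A\,S(u_*,W_0x)$. Apply Proposition~\ref{prop:transfer}(ii) and integrate $D_Wu$ along the segment from $W$ to $W+\varepsilon H_x$. This gives, uniformly for bounded $x$,
\begin{equation}\label{eq:lin}
T_{\lambda f,W,\tau}(x)\to Lx\qquad\text{as }\lambda\to\lambda_*,\quad W\to W_0,\quad\tau/\delta_{\lambda f}\to0,
\end{equation}
where $\lambda$ moves along the path.

If $0<\lambda_*<\infty$, apply this to both paths $\lambda_*\pm t$ and let $\E$ be the union of the two exceptional sets. By continuity in $\lambda$, each one-sided statement \eqref{eq:lin} extends to $\lambda=\lambda_*$. So both matrices equal $D\prox_{\lambda_*f}(\beta_0)$. In all cases, \eqref{eq:lin} now holds however $\lambda$ tends to $\lambda_*$.

\emph{Step 3: conclusion.} By Proposition~\ref{prop:transfer}(iii), $\lambda_nr_n\to\infty$ implies $r_n\delta_{\lambda_nf}\to\infty$. The left side in (i) equals $T_{\lambda_nf,W_n,1/r_n}(\xi_n)$, so (i) follows from \eqref{eq:lin}. Part (ii) follows from \eqref{eq:lin} and Proposition~\ref{prop:rep}.

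For (iii) it remains to treat $\lambda_*=0$. For fixed $s>0$, \eqref{eq:first} gives
\[
\lim_{\lambda\downarrow0}T_{\lambda f,W_0,s\lambda}(x)=x-\frac{P_B(sx)-P_B(0)}{s}.
\]
Since $s\lambda/\delta_{\lambda f}\le s/\delta_f$ for $\lambda\le1$, \eqref{eq:lin} shows that the right side tends to $Lx$ as $s\downarrow0$, uniformly for $\|x\|\le1$. So $DP_B(0)$ exists and equals $I-L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:whole}]
By \eqref{eq:first}, $d_n\to0$, so $\zeta_n=\xi_n+o_{\Pr}(1)$. Let $a_n=\lambda_nr_n$ and $R_n:=\Id-P_{a_nB}+P_{a_nB}(0)$. By Proposition~\ref{prop:rep} and nonexpansiveness, it suffices to show that $T_n-R_n\to0$ pointwise. Passing to subsequences, we may assume $a_n\to a\in[0,\infty]$.

If $a=\infty$, then $T_n\to L$ by \eqref{eq:lin}, and $R_n(x)=x-a_n[P_B(x/a_n)-P_B(0)]\to Lx$.

If $a<\infty$, write
\[
T_n=\prox_{a_nq_{1/r_n}}-\prox_{a_nq_{1/r_n}}(0),\qquad R_n=\prox_{a_n\sigma_B}-\prox_{a_n\sigma_B}(0).
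\]
It is enough that $a_nq_{1/r_n}$ and $a_n\sigma_B$ have a common epigraph limit in $\Gamma$. For $a>0$ the limit is $a\sigma_B$. For $a=0$ it is the indicator of $\overline{\dom\rho}$. Indeed, both functions are infinite off that set, both are at least $a_nv'W_0b$ at $b$ for a fixed $v\in B$, and both tend to $0$ at every point of $\dom\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phase}}

The argument is a Newton polygon argument. It can be seen as an elementary instance of the preparation theorem of Lion and Rolin (1997).

\begin{proof}
\emph{Step 1: a polynomial equation of bounded degree.} Let $F(t,\tau)$ be one coordinate of $T_{\ell(t)f,W_0,\tau}(x)$. It is bounded and continuous in $(t,\tau)$. The relation $y=F(t,\tau)$ is semialgebraic in $(t,\tau,y,x,\beta_0,W_0)$, so it is determined by the signs of finitely many polynomials. Let $D\ge1$ bound the sum of their degrees, for all $p$ coordinates.

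Fix $(x,\beta_0,W_0)$. Let $Q(t,\tau,y)$ be the product of those polynomials that are not identically zero in $(t,\tau,y)$. Near a point where $Q\ne0$, all the signs are constant. The graph of $F$ has empty interior, so $Q$ vanishes on it:
\begin{equation}\label{eq:poly}
\sum_{0\le i,l\le D}t^i\tau^l\,Q_{il}\big(F(t,\tau)\big)=0,
\end{equation}
where the univariate polynomials $Q_{il}$ are not all zero. Let $\alpha_1<\dots<\alpha_k$ enumerate the ratios $i/l$ with $1\le i,l\le D$.

\emph{Step 2: between critical rates.} Fix $j$. For large $M$ let
\[
U_M:=\big\{(t,\tau):0<t<1/M,\ \ Mt^{\alpha_{j+1}}<\tau<t^{\alpha_j}/M\big\},
\]
with lower bound $0$ for $\tau$ if $j=k$. These sets are nonempty and nested. They are connected, being convex in logarithmic coordinates. Hence $Y:=\bigcap_M\overline{F(U_M)}$ is nonempty and connected.

Consider sequences $(t_M,\tau_M)\in U_M$. The ratio of two distinct monomials in \eqref{eq:poly} is either a nonconstant monomial in $(t,\tau)$, the reciprocal of one, or a nonzero power of $\tau/t^{\alpha}$ with $\alpha\in\{\alpha_1,\dots,\alpha_k\}$. It therefore tends to $0$ along all such sequences, or to $\infty$ along all of them. So among the monomials with $Q_{il}\ne0$, a single one dominates the others. Dividing \eqref{eq:poly} by it shows that every point of $Y$ is a root of the corresponding $Q_{il}$. Thus $Y$ is finite, and so it is a single point.

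A sequence as in (i) has $(t_n,1/r_n)\in U_M$ eventually, for every $M$. Hence $T_n$ converges pointwise to a map that does not depend on the sequence. By compactness of $\Gamma_0$, this map is $\prox_{h^{(j)}}$ for some $h^{(j)}\in\Gamma_0$. The conditions in (i) are unchanged when $r_n$ is multiplied by a positive constant, so \eqref{eq:scale} gives positive homogeneity.

\emph{Step 3: at a critical rate.} By (D1), $T_{\ell(t)f,W_0,t^{\alpha_j}}$ converges pointwise as $t\downarrow0$. Its limit is $\prox_{\bar h^{(j)}}$ for some $\bar h^{(j)}\in\Gamma_0$, and the convergence is locally uniform. If $a_n:=r_nt_n^{\alpha_j}\to a\in(0,\infty)$, then \eqref{eq:scale} gives
\[
T_n(x)=a_n\,T_{\ell(t_n)f,W_0,t_n^{\alpha_j}}(x/a_n)\to a\,\prox_{\bar h^{(j)}}(x/a).
\]
Theorem~\ref{thm:iff} with $\mu_n=c_n$ now yields both parts.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

We measure the nonlinearity of a map $T$ by
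\[
\nu(T):=\inf_{L\in\R^{p\times p}}\ \sup_{x\in\R^p}\frac{\|T(x)-Lx\|}{1+\|x\|^2}.
\]
Local proximal maps are Lipschitz and depend continuously on their parameters, so $\nu(T_{\lambda f,W,\tau})$ is continuous in $(\lambda,W,\tau)$. By \eqref{eq:scale},
\begin{equation}\label{eq:double}
\nu(T_{g,W,s\tau})\le s\,\nu(T_{g,W,\tau})\qquad\text{for }s\ge1 .
\end{equation}

\begin{lemma}\label{lem:pack}
Let $K\subset\Sy_{++}$ be compact and let $\kappa,R>0$. There is $C=C(K,\kappa,R)$ such that, for every $g\in\Gamma$ not minimized at $\beta_0$,
\[
\int_K\int_0^{R\delta_g}\one\{\nu(T_{g,W,\tau})>\kappa\}\,\frac{d\tau}{\tau}\,dW\le C .
\]
\end{lemma}

\begin{proof}
Multiply $u_g$ by a fixed smooth cutoff that is compactly supported in $\Sy_{++}$ and equals one near $K$. This gives a map $U:\Sy\to\R^p$ whose support and Lipschitz constant are bounded in terms of $K$ alone, by Proposition~\ref{prop:transfer}(i). Let $U_\varepsilon$ be its Gaussian mollification, with Fourier transform $e^{-\varepsilon^2\|\omega\|^2}\hat U(\omega)$. Define
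\[
V_{W,\varepsilon}(H):=\frac{U(W+\varepsilon H)-U(W)}{\varepsilon}-DU_\varepsilon(W)H .
\]
Its Fourier transform in $W$ is
\[
\varepsilon^{-1}\Big[e^{i\varepsilon\langle\omega,H\rangle}-1-i\varepsilon\langle\omega,H\rangle e^{-\varepsilon^2\|\omega\|^2}\Big]\hat U(\omega).
\]
The bracket has modulus at most $C(1+\|H\|^2)\min(\varepsilon^2\|\omega\|^2,1)$. Moreover,
\[
\int_0^\infty\min(\varepsilon^4\|\omega\|^4,1)\,\varepsilon^{-3}\,d\varepsilon=\|\omega\|^2 .
\]
Plancherel's theorem therefore gives
\begin{equation}\label{eq:planch}
\int_\Sy\int_0^\infty\Big[\int_\Sy\|V_{W,\varepsilon}(H)\|^2e^{-\|H\|^2}dH\Big]\frac{d\varepsilon}{\varepsilon}\,dW\le C\int_\Sy\|DU\|^2\le C .
\end{equation}

Put $v(W,\varepsilon):=\sup_H\|V_{W,\varepsilon}(H)\|/(1+\|H\|^2)$. The map $V_{W,\varepsilon}$ is $C$-Lipschitz and vanishes at $0$. If $v(W,\varepsilon)>\kappa_1$, there is thus a point $H$ with $\|H\|\le C/\kappa_1$ such that $\|V_{W,\varepsilon}\|\ge\kappa_1/2$ on the ball of radius $\kappa_1/(2C)$ around $H$. The bracket in \eqref{eq:planch} is then at least a positive constant depending only on $K$ and $\kappa_1$. So $\{v>\kappa_1\}$ has $dW\,d\varepsilon/\varepsilon$-measure at most $C(K,\kappa_1)$.

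Now let $W\in K$ and $\tau=\varepsilon\delta_g$. With $U$ in place of $u_g$ in the difference quotient, the bound in Proposition~\ref{prop:transfer}(ii) holds for all $x$. Indeed, for small $\varepsilon\|x\|$ the two quotients coincide. Otherwise both terms on the left are $O(\|x\|)$, which is then $O(\varepsilon\|x\|^2)$. Choosing $Lx=-DU_\varepsilon(W)H_x$, we get
\[
\nu(T_{g,W,\tau})\le C_1\big(v(W,\varepsilon)+\varepsilon\big),\qquad C_1=C_1(K).
\]
Take $\kappa_1=\kappa/(2C_1)$. The set in the lemma is contained in $\{v>\kappa_1\}\cup\{W\in K,\ \kappa_1<\varepsilon\le R\}$, and both sets have bounded measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(i)]
Fix a compact $K\subset\Sy_{++}$ and $\kappa>0$. The interval $[(n+1)^{-1/2},n^{-1/2}]$ has $d\tau/\tau$-measure at least $1/(4n)$. For $0<\lambda\le1$, \eqref{eq:double} thus gives
\begin{equation}\label{eq:disc}
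\int_K\sum_{n>\lambda^{-2}}\frac{\one\{\nu(T_{\lambda f,W,n^{-1/2}})>\kappa\}}{n}\,dW
\le4\int_K\int_0^\lambda\one\{\nu(T_{\lambda f,W,\tau})>\kappa/2\}\frac{d\tau}\tau\,dW\le C .
\end{equation}
The last step is Lemma~\ref{lem:pack} with $R=1/\delta_f$, since $\lambda\le\delta_{\lambda f}/\delta_f$. The constant does not depend on $\lambda$.

Write $\nu_n(W,\gamma):=\nu(T_{n^{-\gamma}f,W,n^{-1/2}})$ and, for $j\ge0$,
\[
N_j(W,\gamma):=\sum_{e^j\le\log n<e^{j+1}}\frac{\one\{\nu_n(W,\gamma)>\kappa\}}{n}.
\]
In the $n$th term substitute $\lambda=n^{-\gamma}$, so that $|d\gamma|=d\lambda/(\lambda\log n)$ and $n^{-1/2}<\lambda<1$. By \eqref{eq:disc},
\[
\int_K\int_0^{1/2}N_j\,d\gamma\,dW\le e^{-j}\int_{\exp(-e^{j+1})}^1C\,\frac{d\lambda}\lambda=eC .
\]
Hence $\sum_jN_j/\varphi(j)$ is finite almost everywhere on $K\times(0,1/2)$. Exhaust $\Sy_{++}$ by compact sets and let $\kappa$ run through $1,1/2,1/3,\dots$. For almost every $(W_0,\gamma)$, all the sets $\{n\ge3:\nu_n>1/i\}$ are then $\varphi$-thin.

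Choose $n_i\ge3$ so that $\{n\ge n_i:\nu_n>1/i\}$ contributes at most $2^{-i}$ to the defining series. The union $\N$ of these sets is $\varphi$-thin, and $\nu_n\to0$ outside $\N$. Let $L_n$ attain the infimum defining $\nu_n$ to within $1/n$. These matrices are bounded, because the $T_n$ are uniformly Lipschitz and vanish at $0$. Outside $\N$ we have $T_n-L_n\to0$ locally uniformly, and Proposition~\ref{prop:rep} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(ii)]
\emph{Step 1: the penalty.} For $2^j\le k<2^{j+1}$ put
\[
t_k=8^{-k},\qquad s_k=k/2^j\in[1,2),\qquad\varepsilon_k=t_k^{s_k}\le t_k .
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[1/2,2]$ and zero outside $[2/5,5/2]$. Define
\[
\psi(x,z):=z^2+\sum_{k\ge1}\chi(x/t_k)\,\varepsilon_k^2\cos(z/\varepsilon_k).
\]
For each $x$, at most one term of the sum is nonzero. Set
\[
f(x,y):=-x+x^2+x\,\psi(x,y/x)\qquad\text{for }|y|\le x,\ \ 0<x\le\bar x,
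\]
with $f(0,0)=0$ and $f=+\infty$ elsewhere. With $z=y/x$, the second derivative of $f$ in the direction $(w,wz+v)$ is
\begin{equation}\label{eq:hess}
(2+2\psi_x+x\psi_{xx})\,w^2+2\psi_{xz}\,wv+\psi_{zz}\,v^2/x .
\end{equation}
Here $\psi_{zz}\ge1$, $\psi_{xz}=O(1)$ and $2\psi_x+x\psi_{xx}=O(x)$. So \eqref{eq:hess} is nonnegative if $\bar x$ is small. As $f$ is continuous on its closed triangular domain, $f\in\Gamma$.

The directional derivative of $f$ at $0$ is the closed function $\rho(x,y)=-x+y^2/x$ on $|y|\le x$, with $\rho(0,0)=0$. In particular, $0$ does not minimize $f$. By \eqref{eq:first},
\[
c_n/\lambda_n\to(\bar u_1,\bar u_2)':=\prox^{W_0}_\rho(0).
\]
This limit is continuous in $W_0$ and equals $(1,0)'$ at $W_0=I$. Restrict $W_0$ to a neighborhood of $I$ on which $|\bar u_1-1|<0.1$ and $|\bar u_2|<0.1$. Let $\gamma\in(1/6,1/4)$, so that $s:=1/(2\gamma)-1\in(1,2)$ and $r_n^{-1}=\lambda_n^{1+s}$.

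\emph{Step 2: the sample sizes.} Let $\N_0$ be the set of $n\ge3$ such that $t_k\le\lambda_n\le\frac32t_k$ for some $k$ with $|s_k-s|\le2/k$. Every range $2^j\le k<2^{j+1}$ contains such a $k$. For large $j$, the corresponding values of $n$ have reciprocals summing to $\gamma^{-1}\log\frac32+o(1)>1$. They also satisfy $\log\log n=j\log2+O(1)\le j$. These blocks are disjoint, so for some $j_0$,
\[
\sum_{n\in\N_0}\frac1{n\,\varphi(\log\log n)}\ge\sum_{j\ge j_0}\frac1{\varphi(j)} .
\]
This is the first property.

\emph{Step 3: no Gaussian limit.} Let $n\in\N_0$, with associated index $k$, and write $c_n=(x_n,x_nz_n)'$. For bounded $b$ and large $n$, the point $c_n+b/r_n$ lies in the interior of $\dom f$, in the region where $\chi(x/t_k)=1$. The frequency
\[
\omega_n:=\frac1{r_nx_n\varepsilon_k}\asymp8^{-k(s-s_k)}
\]
stays bounded away from $0$ and $\infty$. Also $r_nx_n\to\infty$. At the point $c_n+b/r_n$ we therefore have, uniformly for bounded $b$,
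\[
z/\varepsilon_k=z_n/\varepsilon_k+\omega_n(b_2-z_nb_1)+o(1).
\]
Any subsequence of $\N_0$ has a further subsequence along which $\omega_n\to\omega>0$ and $z_n/\varepsilon_k\to\theta$ modulo $2\pi$. Put $\bar v=(-\bar u_2/\bar u_1,1)'$. By \eqref{eq:hess}, locally uniformly,
\[
\nabla^2h_n(b)=\lambda_n\nabla^2f(c_n+b/r_n)\to\bar u_1^{-1}\big[2-\cos(\theta+\omega\,\bar v'b)\big]\bar v\bar v' .
\]
Since $h_n(0)=0$ and $\nabla h_n(0)=0$, the functions $h_n$ converge locally uniformly to a smooth convex $h$ with nonconstant Hessian. Thus $\prox_h=(\Id+W_0^{-1}\nabla h)^{-1}$ is not affine.

Suppose that $r_n(\hb_n-\mu_n)$ had a Gaussian limit along this subsequence. By Theorem~\ref{thm:iff}, the limit would be $e+\prox_h(\zeta)$ for some $e$. As $\zeta$ is nondegenerate Gaussian, every Gaussian law on $\R^2$ is the law of $A\zeta+a$ for some vector $a$ and some symmetric $A\succeq0$. The map $x\mapsto Ax+a$ is the gradient of a convex function. Lemma~\ref{lem:unique} would then make $W_0(e+\prox_h)$ affine, a contradiction.

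Finally, the expansion in (i) with Gaussian $\zeta$ makes every subsequential limit outside $\N$ Gaussian. So $\N$ would have to contain all but finitely many elements of $\N_0$. This proves the last sentence of the theorem.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Attouch, H. (1984). \emph{Variational Convergence for Functions and Operators}. Pitman.

Bach, F. (2009). Model-consistent sparse estimation through the bootstrap. arXiv:0901.3202.

Brunel, V.-E. (2025). Asymptotics of constrained $M$-estimation under convexity. arXiv:2511.04612.

Davis, D., Drusvyatskiy, D., and Jiang, L. (2024). Asymptotic normality and optimality in nonsmooth stochastic approximation. \emph{Annals of Statistics} 52, 1485--1508.

Dorronsoro, J. R. (1985). A characterization of potential spaces. \emph{Proceedings of the American Mathematical Society} 95, 21--31.

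Drusvyatskiy, D., Ioffe, A. D., and Lewis, A. S. (2016). Generic minimizing behavior in semialgebraic optimization. \emph{SIAM Journal on Optimization} 26, 513--534.

Fadili, J., Malick, J., and Peyr\'e, G. (2018). Sensitivity analysis for mirror-stratifiable convex functions. \emph{SIAM Journal on Optimization} 28, 2975--3000.

Hejn\'y, I., Wallin, J., Bogdan, M., and Kos, M. (2024). Unveiling low-dimensional patterns induced by convex non-differentiable regularizers. arXiv:2405.07677.

King, A. J., and Rockafellar, R. T. (1993). Asymptotic theory for solutions in statistical estimation and stochastic programming. \emph{Mathematics of Operations Research} 18, 148--162.

Knight, K., and Fu, W. (2000). Asymptotics for lasso-type estimators. \emph{Annals of Statistics} 28, 1356--1378.

Lion, J.-M., and Rolin, J.-P. (1997). Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. \emph{Annales de l'Institut Fourier} 47, 859--884.

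McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Mathematical Journal} 80, 309--323.

P\"otscher, B. M., and Leeb, H. (2009). On the distribution of penalized maximum likelihood estimators: the LASSO, SCAD, and thresholding. \emph{Journal of Multivariate Analysis} 100, 2065--2082.

Quaini, A., and Trojani, F. (2022). Proximal estimation and inference. arXiv:2205.13469. Section numbers refer to the revised version.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Rockafellar, R. T., and Wets, R. J.-B. (2009). \emph{Variational Analysis}. Springer.

Shapiro, A. (1994). Directionally nondifferentiable metric projection. \emph{Journal of Optimization Theory and Applications} 81, 203--204.

Vaiter, S., Peyr\'e, G., and Fadili, J. (2018). Model consistency of partly smooth regularizers. \emph{IEEE Transactions on Information Theory} 64, 1725--1737.

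van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

\endgroup
\end{document}
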